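# An elementary proof of the tunnel effect for Kramers–Fokker–Planck type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hérau, Hitrik and Sjöstrand found the complete asymptotic expansion of the exponentially small eigenvalue of a Kramers–Fokker–Planck type operator with a double well. We give a short, self-contained proof of their theorem, under slightly weaker hypotheses. A compactness argument replaces the microlocal resolvent estimates, and linear algebra on polynomials replaces the WKB construction.

## 1. Introduction

### The theorem

Let $A=B+J$ be a real invertible $n\times n$ matrix with $B=B^T\ge0$ and $J^T=-J$. Let $\phi\in C^\infty(\mathbb R^n;\mathbb R)$. For $h>0$, let $P$ be the closure in $L^2(\mathbb R^n)$ of the operator

$$P=\sum_{j,k}(-h\partial_k+\partial_k\phi)\,A_{jk}\,(h\partial_j+\partial_j\phi)$$

defined on $C_c^\infty$. The Kramers–Fokker–Planck operator is the case $A=\frac12\begin{pmatrix}0&I\\-I&\gamma I\end{pmatrix}$, $\phi(x,v)=V(x)+|v|^2/2$. We assume:

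**(H)** The Hessian $\phi''$ is bounded, and $|\nabla\phi|\ge c>0$ outside a compact set. The function $\phi$ has exactly three critical points, all nondegenerate: two local minima $U_\pm$ and a saddle $U_0$ of index one.

Put $p_0=|B^{1/2}\nabla\phi|^2$ and $\nu=2J\nabla\phi\cdot\nabla$. Let $\Phi_t$ be the flow of $\nu$, and let $d(x)$ be the distance from $x$ to the critical set. For some $T>0$ we assume:

**(D1)** $\int_{-T}^Tp_0(\Phi_tx)\,dt\ge c\,d(x)^2$ when $d(x)$ is small.

**(D2)** For each $\delta>0$ there is $c_\delta>0$ such that $\operatorname{meas}\{t\in[-T,T]:p_0(\Phi_tx)\ge c_\delta\}\ge c_\delta$ whenever $d(x)\ge\delta$.

**Theorem.** *Assume (H), (D1) and (D2), and put $S_\pm=\phi(U_0)-\phi(U_\pm)$. Then $S_\pm>0$. There is $c_0>0$ such that, for small $h$, the spectrum of $P$ in $\{|z|<c_0h\}$ consists of two algebraically simple eigenvalues, $0$ and $\mu$. The eigenvalue $\mu$ is real, and*

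$$\mu=h\left(a_+(h)e^{-2S_+/h}+a_-(h)e^{-2S_-/h}\right),$$

*where the $a_\pm(h)$ are real and*

$$a_\pm(h)\sim\sum_{k\ge0}a_{\pm,k}h^k,\qquad a_{\pm,0}=\frac\kappa\pi\left(\frac{\det\phi''(U_\pm)}{|\det\phi''(U_0)|}\right)^{1/2}>0 .$$

*Here $-\kappa$ is the negative eigenvalue of $A\phi''(U_0)$.*

This contains the main result of Hérau, Hitrik and Sjöstrand [HHS, Theorem 11.1], as follows.

- (H) is part of the standing assumptions of [HHS, §11].
- (D1) is the restriction of their condition (4.21) to $\xi=0$.
- (D2) is their condition (4.23). Its constant is uniform in $x$. This is how the condition is used in [HHS, (4.26)], and how it is restated in [BLM, (Hypo)].
- They take the closure from the Schwartz space. This gives the same operator, because the coefficients grow polynomially.

We do not need their condition (4.22), or their bounds on higher derivatives of $\phi$ and $p_0$.

### Earlier proofs

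A proof must separate two eigenvalues from the rest of the spectrum, and then compute $\mu$.

For the first task, [HHS] constructs a weight on phase space and quantizes it by Fourier integral operators with complex phase. It then uses the Fefferman–Phong inequality and the spectral theory of [Sj, HSS]. For the second task, it uses the Witten complex, WKB eigenforms and exponentially weighted estimates. The method was extended to several wells in [HHS2].

Bony, Le Peutrec and Michel [BLM], building on [LM], simplified the second task and treated more general operators. They use Gaussian quasimodes obtained from a nonlinear eikonal equation and transport equations. For the first task they quote [HHS]. This combination is the simplest earlier proof of the full theorem that I know.

Malkov [Ma] proves related resolvent estimates by FBI transforms, assuming ellipticity at infinity. Delande [De] obtains resolvent estimates by the hypocoercive method of [DMS]. That argument needs a position–velocity structure which a general $A$ does not provide. For the underdamped Langevin process, [LRS] proves the Eyring–Kramers law for transition times.

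### What is new

The contribution is the proof. Both tasks are simplified.

1. The microlocal analysis is replaced by Proposition 4. Its proof tests the equation against one explicit function of $x$ and one explicit Fourier multiplier.
2. The quasimode is an error function plus polynomials times a Gaussian. No eikonal equation, stable manifold or transport equation appears. The Liouville lemma used for Proposition 4 also produces all the correction terms.

We use no result from the papers above. The outside tools are basic Morse theory, Friedrichs' mollifier lemma, Rellich's theorem, Laplace's method and Riesz projections.

Several ideas are borrowed. Averaging a truncation of $p_0$ along $\Phi_t$ comes from [HHS, §2]. Proving resolvent bounds by contradiction is familiar from [Bu], and bounded auxiliary multipliers from hypocoercivity [HN, DMS]. Our multiplier is built from the observability Gramian of control theory. The error function profile goes back to Kramers [Kr]; see also [BEGK, LM]. Bounding the eigenvalue error by $\|Pf\|\,\|P^*f\|$ follows [LM, BLM]. Polynomial correctors are classical in the harmonic approximation [Si].

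## 2. Preliminaries

Normalize $U_0=0$ and $\phi(0)=0$. The letters $c,C$ denote positive constants independent of $h$. Fix $\chi\in C_c^\infty(\{|x|<2\};[0,1])$ equal to $1$ on $\{|x|\le1\}$, and put $\chi_R=\chi(\cdot/R)$.

Let $Z=h\nabla+\nabla\phi$ and $\omega=e^{-\phi/h}$. Direct computation gives

$$P=Z^*BZ+h\nu=-h^2\nabla\cdot B\nabla+p_0-h\operatorname{tr}(B\phi'')+h\nu, \tag{1}$$

$$P(\theta\omega)=h\,\omega\,L\theta,\qquad L=-h\nabla\cdot B\nabla+2A\nabla\phi\cdot\nabla . \tag{2}$$

The formal adjoint $P^\dagger$, and the corresponding operator $L^\dagger$, are obtained by replacing $A$ with $A^T$. The field $\nu$ is divergence free, so for $u\in C_c^\infty$,

$$\operatorname{Re}\langle Pu,u\rangle=\|B^{1/2}Zu\|^2\ge h^2\|B^{1/2}\nabla u\|^2+\int p_0|u|^2-Ch\|u\|^2. \tag{3}$$

**Lemma 1 (the wells).** *We have $\phi(x)\ge c|x|-C$. The set $\{\phi<0\}$ has exactly two components $D_\pm\ni U_\pm$. Their closures have union $\{\phi\le0\}$ and intersection $\{0\}$. There are arbitrarily small open neighbourhoods $W$ of $0$ for which both sets $W\cap D_\pm$ are connected.*

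*Proof.* By (H), $\phi$ satisfies the Palais–Smale condition. Hence its sublevel sets change, up to homotopy, only by the attachment of a $k$-cell at each critical point of index $k$, and high sublevel sets are deformation retracts of $\mathbb R^n$ [Pa].

So, as the level rises, one component is born at each minimum. The only possible merger is at the saddle, between the components containing the two halves of the cone $W\cap\{\phi<0\}$, where $W$ is a ball in Morse coordinates. Exactly one component remains at the end. Therefore very low sublevel sets are empty, and the two half-cones lie in different components, born at $U_+$ and $U_-$. The claim about closures follows because $\{\phi=0\}$ is a regular hypersurface away from $0$.

In particular $\phi$ is bounded below. Along the unit speed descending gradient flow, $\phi$ decreases at rate at least $c$ until the trajectory enters a fixed ball. This gives $\phi(x)\ge c|x|-C$. ∎

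The only critical point in the bounded set $D_\pm$ is $U_\pm$, so $\phi-\phi(U_\pm)\ge c|x-U_\pm|^2$ there. Laplace's method gives

$$m_\pm:=\int_{D_\pm}\omega^2\sim\frac{(\pi h)^{n/2}e^{2S_\pm/h}}{(\det\phi''(U_\pm))^{1/2}}\Big(1+\sum_{k\ge1}m_{\pm,k}h^k\Big). \tag{4}$$

The functions $g_\pm=m_\pm^{-1/2}\,1_{D_\pm}\,\omega$ are orthonormal.

**Lemma 2 (the operator).** *For $\lambda>0$, the operator $P+\lambda$ is invertible and $\|(P+\lambda)^{-1}\|\le1/\lambda$. Moreover $\omega\in D(P)\cap D(P^*)$ and $P\omega=P^*\omega=0$.*

*Proof.* By (3), the first claim follows if $P+\lambda$ has dense range. So let $u\in L^2$ be real, with $(P^\dagger+\lambda)u=0$ in distributions. Let $u_\delta$ be its standard mollifications.

Friedrichs' lemma states that $Q(u_\delta)-(Qu)_\delta\to0$ in $L^2_{\rm loc}$ for every first order differential operator $Q$ with smooth coefficients. The second order part of $P^\dagger$ has constant coefficients, so $(P^\dagger+\lambda)u_\delta\to0$ in $L^2_{\rm loc}$. Integration by parts gives

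$$\langle P^\dagger u_\delta,\chi_R^2u_\delta\rangle=\|B^{1/2}Z(\chi_Ru_\delta)\|^2+\int\big(h\chi_R\,\nu\chi_R-h^2|B^{1/2}\nabla\chi_R|^2\big)u_\delta^2 .$$

Let $\delta\to0$ and use $|\nabla\phi|\le C|x|$. For $R\ge1$ we get $\lambda\|\chi_Ru\|^2\le C\int_{|x|\ge R}u^2$. Letting $R\to\infty$ gives $u=0$.

By Lemma 1, $\omega\in L^2$. By (2), $P(\chi_R\omega)=h\omega L\chi_R\to0$ in $L^2$ as $R\to\infty$. The same holds for $P^\dagger$. This proves the second claim. ∎

**Lemma 3 (Liouville).** *Let $U$ be a critical point, $H=\phi''(U)$ and $M=2JH$.*

*(a) If $Be^{tM^T}\xi=0$ for all $t\ge0$, then $\xi=0$.*

*(b) Suppose $v\in L^2$ satisfies $B(\nabla+Hy)v=0$ and $My\cdot\nabla v=0$. Then $v$ is a multiple of $e^{-Hy\cdot y/2}$. In particular, $v=0$ if $U$ is the saddle.*

*Proof.* (a) By analyticity, the hypothesis holds for all real $t$. Put $x=U+ry$ in (D1), divide by $r^2$ and let $r\to0$. This gives

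$$\int_{-T}^T|B^{1/2}He^{tM}y|^2dt\ge c|y|^2 .$$

Since $HM=-M^TH$, we have $He^{tM}=e^{-tM^T}H$. Now take $y=H^{-1}\xi$.

(b) Since $My\cdot Hy=0$, the distribution $F=e^{Hy\cdot y/2}v$ satisfies $B\nabla F=0$ and $My\cdot\nabla F=0$. The space $V=\{a\in\mathbb R^n:a\cdot\nabla F=0\}$ contains the range of $B$. It is invariant under $M$, because $[a\cdot\nabla,My\cdot\nabla]=Ma\cdot\nabla$. So $V^\perp$ lies in $\ker B$ and is invariant under $M^T$. By (a), $V^\perp=0$, and $F$ is constant. ∎

## 3. The a priori estimate

**Proposition 4.** *There is $C_0$ such that, for small $h$ and all $u\in D(P)$,*

$$\|u\|\le C_0\big(h^{-1}\|Pu\|+|\langle u,g_+\rangle|+|\langle u,g_-\rangle|\big).$$

*Proof.* It suffices to treat real $u\in C_c^\infty$. If the estimate fails, then along a sequence $h\to0$ there are real $u=u_h\in C_c^\infty$ with

$$\|u\|=1,\qquad\|Pu\|=o(h),\qquad\langle u,g_\pm\rangle\to0 .$$

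All limits below are taken along this sequence. By (3),

$$h^{-1/2}\|B^{1/2}Zu\|\to0,\qquad h\|B^{1/2}\nabla u\|^2+h^{-1}\!\int p_0u^2\le C. \tag{5}$$

By (1), $h\langle\nu u,w\rangle=\langle Pu,w\rangle-\langle B^{1/2}Zu,B^{1/2}Zw\rangle$. Hence, uniformly in $w\in C_c^\infty$,

$$|\langle\nu u,w\rangle|\le o(1)\big(\|w\|+h^{-1/2}\|B^{1/2}Zw\|\big). \tag{6}$$

Below, $R\ge1$ is fixed while $h\to0$. The constants $c,C$ do not depend on $R$.

**Step 1: there is little mass away from the critical points.** We claim that

$$\limsup\int_{d(x)\ge R\sqrt h}u^2\le C/R^2. \tag{7}$$

For $|t|\le T$ put

$$\beta=\frac{p_0}{R^2h+p_0},\qquad\beta_t=\beta\circ\Phi_t .$$

Since $\phi''$ is bounded, $|\nabla p_0|\le C\sqrt{p_0}$ and the maps $\Phi_t$ are uniformly Lipschitz. So $0\le\beta_t\le1$ and $|\nabla\beta_t|\le Ch^{-1/2}$. We have $Z(\beta_tu)=\beta_tZu+hu\nabla\beta_t$. Thus (5) and (6) give, uniformly in $t$,

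$$\frac d{dt}\int\beta_tu^2=\int(\nu\beta_t)u^2=-2\langle\nu u,\beta_tu\rangle\to0 .$$

Also $\int\beta u^2\le C/R^2$ by (5). Therefore

$$\int\Big(\int_{-T}^T\beta_t\,dt\Big)u^2\,dx\le C/R^2+o(1).$$

It remains to check that $\int_{-T}^T\beta_t(x)\,dt\ge c$ when $d(x)\ge R\sqrt h$. Fix $\delta$ such that (D1) holds for $d\le\delta$.

If $R\sqrt h\le d(x)\le\delta$, then $R^2h+p_0(\Phi_tx)\le Cd(x)^2$, because $\Phi_t$ fixes the critical points. So (D1) gives the bound. If $d(x)\ge\delta$, use (D2) and the inequality $\beta\ge p_0/(1+p_0)$, which holds once $R^2h\le1$. This proves (7).

**Step 2: the rescaled functions tend weakly to zero.** Fix a critical point $U$, with $H$ and $M$ as in Lemma 3. Put

$$v(y)=h^{n/4}u(U+\sqrt h\,y),\qquad\phi_h(y)=h^{-1}\big(\phi(U+\sqrt h\,y)-\phi(U)\big).$$

Then $\|v\|=1$, $|\nabla\phi_h|\le C|y|$, and $\phi_h\to\phi_0:=Hy\cdot y/2$ in $C^\infty_{\rm loc}$. The operators $h^{-1/2}Z$ and $\nu$ become

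$$Z_h=\nabla+\nabla\phi_h,\qquad\nu_h=2J\nabla\phi_h\cdot\nabla .$$

Their limits are $Z_0=\nabla+Hy$ and $\nu_0=My\cdot\nabla$. Estimates (5) and (6) give

$$\|B^{1/2}Z_hv\|\to0,\qquad\|B^{1/2}\nabla v\|\le C,\qquad|\langle\nu_hv,w\rangle|\le o(1)\big(\|w\|+\|B^{1/2}Z_hw\|\big). \tag{8}$$

So every weak limit point $v_0$ of $v$ satisfies $BZ_0v_0=0$ and $\nu_0v_0=0$. By Lemma 3(b), $v_0=0$ at the saddle, and $v_0$ is a multiple of $e^{-\phi_0}$ at $U_\pm$.

At $U_\pm$, the rescaling of $g_\pm$ converges in $L^2$ to $e^{-\phi_0}/\|e^{-\phi_0}\|$, by dominated convergence. Since $\langle u,g_\pm\rangle\to0$, we get $v_0=0$ there too. Thus $v\rightharpoonup0$ at all three critical points.

**Step 3: there is little mass near the critical points.** We claim that

$$\limsup\|\chi_Rv\|^2\le C/R. \tag{9}$$

Put $w=\chi_Rv$. The functions $w$ and $B^{1/2}\nabla w$ are bounded in $L^2$, are supported in a fixed ball, and tend weakly to zero. By Rellich's theorem, both tend to zero in $H^{-1}$. What remains is to control high frequencies.

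With $\lambda=2\|M\|+1$, define

$$G(\xi)=\int_0^\infty e^{-\lambda t}\,|B^{1/2}e^{tM^T}\xi|^2dt,\qquad\sigma(\xi)=\frac{G(\xi)}{1+|\xi|^2}.$$

By Lemma 3(a), the quadratic form $G$ satisfies $G(\xi)\ge c|\xi|^2$. Integration by parts in $t$ gives $M^T\xi\cdot\nabla G=\lambda G-|B^{1/2}\xi|^2$. Hence

$$M^T\xi\cdot\nabla\sigma\ \ge\ (\lambda-2\|M\|)\,\sigma-\frac{|B^{1/2}\xi|^2}{1+|\xi|^2}\ \ge\ c-\frac{c+|B^{1/2}\xi|^2}{1+|\xi|^2}.$$

Let $\Sigma=\sigma(D)$, where $D=-i\nabla$. This Fourier multiplier is bounded, real and self-adjoint. Since $\operatorname{tr}M=0$, the unitary Fourier transform turns $\nu_0$ into $-M^T\xi\cdot\nabla_\xi$. The convergence in $H^{-1}$ therefore gives

$$2\langle\nu_0w,\Sigma w\rangle=\int(M^T\xi\cdot\nabla\sigma)\,|\hat w|^2d\xi\ \ge\ c\|w\|^2-o(1). \tag{10}$$

Next we replace $\nu_0$ by $\nu_h$. We have $(\nu_h-\nu_0)w=Xw$, where

$$X=2J\nabla\big(\chi_{2R}(\phi_h-\phi_0)\big)\cdot\nabla .$$

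This field is divergence free, so $2\langle Xw,\Sigma w\rangle=\langle[\Sigma,X]w,w\rangle$. With $\Lambda=1-\Delta$ we have $\Sigma=G(D)\Lambda^{-1}$, and hence

$$[\Sigma,X]=\big([G(D),X]-\Sigma\,[\Lambda,X]\big)\Lambda^{-1}.$$

The two commutators on the right are differential operators of order two whose coefficients tend uniformly to zero. So $\|[\Sigma,X]\|\to0$, and (10) becomes

$$\tfrac c2\|w\|^2\le\langle\nu_hw,\Sigma w\rangle+o(1)=\langle\nu_hv,\chi_R\Sigma w\rangle+\langle(\nu_h\chi_R)v,\Sigma w\rangle+o(1).$$

Since $\Sigma$ commutes with $B^{1/2}\nabla$, the function $B^{1/2}Z_h(\chi_R\Sigma w)$ stays bounded in $L^2$ as $h\to0$. So the first term on the right tends to zero by (8).

In the second term, $|\nu_h\chi_R|\le C\,1_{\{R\le|y|\le2R\}}$. For small $h$, this annulus corresponds to points with $d(x)\ge R\sqrt h$. By (7), the second term is at most $C/R+o(1)$. This proves (9).

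Adding (7) and the three estimates (9) gives $1\le C/R^2+3C/R$. This is false for large $R$. ∎

## 4. The quasimode

From now on $H=\phi''(0)$ and $y=x/\sqrt h$. Fix an integer $N\ge1$. Constants may depend on $N$, except for $C_0$ and $c_0$.

**Proposition 5.** *There is a real $\theta=\theta_h\in C_c^\infty$ such that*

$$\big\|\tfrac12(1\pm\theta)\,\omega-1_{D_\pm}\omega\big\|=O(1), \tag{11}$$

$$\|P(\theta\omega)\|=O(h^{1+n/4+N/2}),\qquad\|P^*(\theta\omega)\|=O(h^{1+n/4}), \tag{12}$$

$$\tfrac14\langle P(\theta\omega),\theta\omega\rangle\sim h\,(\pi h)^{n/2}\Big(\frac{\kappa}{\pi|\det H|^{1/2}}+\sum_{k\ge1}b_{k,N}h^k\Big). \tag{13}$$

*Proof.* **Step 1: the direction of crossing.** The matrix $A+t$ is invertible for all $t\ge0$, so $\det A>0$. Hence $\det(HA^T)<0$, and there are $\kappa>0$ and a real $\eta\ne0$ with

$$HA^T\eta=-\kappa\eta .$$

If $B\eta=0$, then $M^T\eta=-2HJ\eta=-2\kappa\eta$, which contradicts Lemma 3(a). So we can normalize $\eta$ by $B\eta\cdot\eta=\kappa$.

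The vector $\tau=A^T\eta/\kappa$ satisfies $H\tau=-\eta$ and $\eta\cdot\tau=1$. Write $y=s\tau+y'$, with $s=\eta\cdot y$ and $y'\perp\eta$. Then $Hy\cdot y=-s^2+Hy'\cdot y'$. Since $H$ has index one, it is positive definite on $\eta^\perp$. So $H+2\eta\eta^T$, whose quadratic form is $s^2+Hy'\cdot y'$, is positive definite with determinant $|\det H|$.

Choose $W$ as in Lemma 1, so small that

$$\psi(x):=\phi(x)+(\eta\cdot x)^2\ge c|x|^2\quad\text{on }W. \tag{14}$$

Then $\eta\cdot x\neq0$ on $W\cap\{\phi\le0\}\setminus\{0\}$, so $\eta\cdot x$ has constant sign on each set $W\cap D_\pm$. Both signs occur, because $\phi(t\tau)<0$ for small $t\ne0$. Replacing $\eta$ by $-\eta$ if necessary, we get

$$\pm\,\eta\cdot x>0\quad\text{on }W\cap\overline{D_\pm}\setminus\{0\}. \tag{15}$$

**Step 2: solving $L\Theta\approx0$ near the saddle.** In the variable $y$, Taylor's formula gives, for $x\in W$,

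$$L=\sum_{k<N}h^{k/2}L_k+O\big(h^{N/2}|y|^{N+1}\big)\cdot\nabla_y,\qquad L_0=-\nabla_y\cdot B\nabla_y+2AHy\cdot\nabla_y .$$

For $k\ge1$, $L_k$ is a vector field whose coefficients are homogeneous polynomials of degree $k+1$. On functions of $s=\eta\cdot y$, the operator $L_0$ acts as $-\kappa(\partial_s^2+2s\partial_s)$. So it annihilates

$$\theta_0=\operatorname{erf}s=\frac2{\sqrt\pi}\int_0^se^{-t^2}dt .$$

Let $\mathcal G$ be the space of functions $q(y)e^{-s^2}$, with $q$ a real polynomial. We claim that $L_0$ is a bijection of $\mathcal G$. We have

$$L_0(qe^{-s^2})=\big(L_0q+4s\,B\eta\cdot\nabla q+2\kappa q\big)e^{-s^2},$$

so $L_0$ does not raise the degree of $q$. It therefore suffices to prove injectivity.

Let $F\in\mathcal G$ satisfy $L_0F=0$. By Step 1, $v=e^{-Hy\cdot y/2}F$ is a Schwartz function. Identities (1) and (2), with $h=1$ and $Hy\cdot y/2$ in place of $\phi$, give $(Z_0^*BZ_0+\nu_0)v=0$. Pairing with $v$ gives $BZ_0v=0$, and then $\nu_0v=0$. By Lemma 3(b), $v=0$. This proves the claim.

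Each $L_k$ maps $\mathbb R\theta_0+\mathcal G$ into $\mathcal G$. So we can define $\theta_k\in\mathcal G$ for $1\le k<N$, and then $\Theta$, by

$$L_0\theta_k=-\sum_{j=1}^kL_j\theta_{k-j},\qquad\Theta=\sum_{k<N}h^{k/2}\theta_k(y).$$

By induction and uniqueness, $\theta_k(-y)=(-1)^{k+1}\theta_k(y)$.

In the next formula, each term in the bracket is bounded on $W$ by a fixed polynomial in $y$ times $e^{-s^2}$. Since $\omega e^{-s^2}=e^{-\psi/h}$, (14) gives

$$\omega\Big(|\Theta-\operatorname{sgn}s|+|\nabla_y\Theta|+|\nabla_y^2\Theta|+|L^\dagger\Theta|+h^{-N/2}|L\Theta|\Big)\le Ce^{-c|x|^2/h}\quad\text{on }W. \tag{16}$$

**Step 3: gluing.** The open sets $W$, $\mathbb R^n\setminus\overline{D_-}$ and $\mathbb R^n\setminus\overline{D_+}$ cover $\mathbb R^n$. Choose real $\zeta,\zeta_+,\zeta_-\in C_c^\infty$, independent of $h$ and supported in these three sets respectively, whose sum is $1$ near the compact set $\{\phi\le0\}$. Put

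$$\theta=\zeta\Theta+\zeta_+-\zeta_- .$$

Then $\theta=\Theta$ on a fixed ball $W'\subset W$ centred at $0$, and

$$\theta=\pm1+\zeta\,(\Theta\mp1)\quad\text{near }\overline{D_\pm}. \tag{17}$$

By (15)–(17), $(\theta\mp1)\omega=O(1)$ on $D_\pm$, and $\theta\omega=O(1)$ on $\{\phi\ge0\}$. The support of $\theta$ lies in a fixed compact set, and $\int_{\phi\ge0}\omega^2=O(1)$ by Lemma 1. This proves (11).

Next we show that

$$\omega\,\partial^\alpha\theta=O(e^{-c/h})\quad\text{outside }W',\qquad|\alpha|=1,2. \tag{18}$$

By compactness, it suffices to check this near each point $x_0\ne0$.

- If $\phi(x_0)>0$, it holds because $\partial^\alpha\theta$ is bounded by a power of $1/h$.
- If $x_0\in\overline{D_\pm}\setminus W$, then $\theta$ is constant near $x_0$, by (17).
- If $x_0\in\overline{D_\pm}\cap W$, then $\operatorname{sgn}s=\pm1$ near $x_0$ by (15), so (16) and (17) apply.

Now (12) follows from (2), (16) and (18).

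**Step 4: the energy.** By (3) and (18),

$$\langle P(\theta\omega),\theta\omega\rangle=h\int_{W'}|B^{1/2}\nabla_y\Theta|^2\,\omega^2\,dx+O(e^{-c/h}).$$

By the parity of the $\theta_k$, the function $e^{2s^2}|B^{1/2}\nabla_y\Theta|^2$ is a finite linear combination of monomials $h^{k/2}y^\alpha$ with $k\equiv|\alpha|\pmod2$. The only term with $k=0$ is the constant $4\kappa/\pi$. The contribution of such a monomial to the integral is

$$h^{(k-|\alpha|)/2}\int_{W'}x^\alpha e^{-2\psi/h}dx .$$

By Laplace's method, this is $h^{n/2}$ times an asymptotic series in integer powers of $h$. By (14), it is $O(h^{(n+k)/2})$. Since $\det\psi''(0)=|\det H|$, we obtain (13). ∎

## 5. Proof of the theorem

**The approximate spectral subspace.** Put $f_\pm=\frac12(1\pm\theta)\omega$, so that $f_++f_-=\omega$. Let $E\subset D(P)\cap D(P^*)$ be their span, and let $\Pi$ be the orthogonal projection onto $E$. By (4) and (11),

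$$\|m_\pm^{-1/2}f_\pm-g_\pm\|=O(e^{-c/h}). \tag{19}$$

Let $f$ be the component of $f_+$ orthogonal to $\omega$. Since $\|\omega\|^2=m_++m_-+O(1)$, (19) gives

$$\frac1{\|f\|^2}=\frac{\|\omega\|^2}{\|f_+\|^2\|f_-\|^2-\langle f_+,f_-\rangle^2}=\Big(\frac1{m_+}+\frac1{m_-}\Big)\big(1+O(e^{-c/h})\big). \tag{20}$$

The function $f$ differs from $\frac12\theta\omega$ by a multiple of $\omega$, which both $P$ and $P^*$ annihilate. So (12) holds with $f$ in place of $\theta\omega$, and $\langle Pf,f\rangle$ equals the left side of (13). Since $\|f\|$ is exponentially large, it follows that $\|P\Pi\|+\|P^*\Pi\|=O(e^{-c/h})$.

**Counting the eigenvalues.** With respect to $L^2=E\oplus E^\perp$, write

$$P=(0\oplus\widehat P)+K,\qquad\widehat P=(1-\Pi)P|_{D(P)\cap E^\perp},\qquad K=P\Pi+\Pi P(1-\Pi).$$

The operator $K$ extends to a bounded operator of norm $O(e^{-c/h})$.

If $u\perp E$, then $|\langle u,g_\pm\rangle|\le Ce^{-c/h}\|u\|$ by (19). Put $c_0=1/(4C_0)$. For small $h$, Proposition 4 gives $\|\widehat Pu\|\ge2c_0h\|u\|$ on $D(P)\cap E^\perp$. Hence $\|(\widehat P-z)u\|\ge c_0h\|u\|$ for $|z|\le c_0h$.

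By Lemma 2, $P-K+c_0h$ is invertible, so $\widehat P-z$ is invertible at $z=-c_0h$. The uniform lower bound and Neumann series extend invertibility to the whole disc, and

$$\|(\widehat P-z)^{-1}\|\le(c_0h)^{-1}\quad\text{for }|z|\le c_0h. \tag{21}$$

Since $\|K\|<c_0h$, the circle $|z|=c_0h$ lies in the resolvent set of $(0\oplus\widehat P)+tK$ for all $t\in[0,1]$. The corresponding Riesz projection is norm continuous in $t$, so its rank is constant. At $t=0$ the rank is two.

Thus the spectrum of $P$ in the disc has total algebraic multiplicity two. By Lemma 2, $P=0\oplus P|_{\omega^\perp}$ on $\mathbb C\omega\oplus\omega^\perp$. So this spectrum consists of $0$ and one simple eigenvalue $\mu$ of $P|_{\omega^\perp}$. Since $P$ and $\omega$ are real, $\mu$ is real.

**Computing $\mu$.** An eigenvector for $\mu$ in $\omega^\perp$ has the form $\alpha f+w$ with $w\perp E$. Projecting the eigenvalue equation onto $E^\perp$ gives

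$$(\widehat P-\mu)w=-\alpha(1-\Pi)Pf .$$

By (21), $\alpha\ne0$. Taking $\alpha=1$, we get $\|w\|\le\|Pf\|/(c_0h)$. Now pair the eigenvalue equation with $f$ and use (12):

$$\mu\|f\|^2=\langle Pf,f\rangle+\langle w,P^*f\rangle=\langle Pf,f\rangle+O(h^{1+n/2+N/2}). \tag{22}$$

Define the real number $I(h)$ by

$$\mu=h\,(\pi h)^{n/2}\,I(h)\Big(\frac1{m_+}+\frac1{m_-}\Big).$$

It does not depend on $N$. By (13), (20) and (22), for every $N$ it equals a polynomial in $h$ up to $O(h^{N/2})$, with constant term $\kappa/(\pi|\det H|^{1/2})$. So $I(h)$ has a complete asymptotic expansion in powers of $h$, and $\mu>0$. This also shows that the negative eigenvalue $-\kappa$ of $HA^T=(AH)^T$ chosen in Section 4 is unique.

Finally, put

$$a_\pm(h)=\frac{(\pi h)^{n/2}e^{2S_\pm/h}}{m_\pm}\,I(h).$$

Then $\mu=h\big(a_+e^{-2S_+/h}+a_-e^{-2S_-/h}\big)$. By (4), the $a_\pm$ have the stated expansions and leading coefficients. ∎
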